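# Idler Augmented Unbalanced Interferometry for Measuring the Frequency Shift of a Laser Beyond the Schawlow-Townes Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show theoretically that the frequency shift of a laser with the Schawlow-Townes linewidth can be measured far more precisely than the standard limit. We first prove that no apparatus fed only by the laser beam can do this, whatever its group index. This rules out the enhancement predicted for slow-light augmented interferometers. We then consider a laser with parametric gain, whose idler and residual pump carry a record of the noise that diffuses its phase. A two-color interferometer, unbalanced by about one cavity lifetime, cancels this noise and retains the shift. For long measurements the enhancement factor is $(1-\eta+\eta s^2)^{-1/2}$, where $\eta$ is the collection efficiency and $s$ measures the distance above threshold. It grows without bound as the loss and $s$ are reduced, at fixed output power, cavity lifetime and linewidth. We obtain the sensitivity in closed form for any measurement time and unequal efficiencies, and prove that no measurement on the emitted light does better in the limit of a large intracavity photon number.

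## 1. Introduction

Ring laser gyroscopes [1] and cavity searches for ultralight dark matter [2] convert the quantity of interest into a shift of an optical resonance. For a quantum noise limited laser, the standard value of the minimum measurable frequency shift (MMFS) is the geometric mean of the measurement bandwidth and the Schawlow-Townes linewidth (STL) [3]. Shahriar et al. recently found that three conventional readouts at best approach this value [4]. Building on slow-light interferometry [5], Zhu et al. argued that a slow-light augmented unbalanced Mach-Zehnder interferometer (SLAUMZI) surpasses it by a factor proportional to the group index. They predicted a factor of 183 and reported 70 [6]. A factor of $2.8\times10^6$ was later predicted for a Fabry-Perot version [7].

Here, we prove that this factor cannot exceed unity for any apparatus that receives only the laser beam. We then show how to obtain a true enhancement by also collecting the light emitted by the gain medium, and we determine its largest possible value.

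Several ingredients are known. The phase correlations of a parametric oscillator above threshold were analyzed by Reid and Drummond [8], and those involving the pump by Villar et al. [9]. Operation near threshold was proposed for absorption sensing in Ref. [10]. Balancing gain against loss to broaden a sensor's bandwidth was proposed in Ref. [11]. The information carried by emitted fields has a general theory [12], and our bounds use the variational approach of Ref. [13]. The closest recent work, by Blinova and Wang, treats detuning estimation with a degenerate parametric oscillator *below* threshold [14]. Other proposals narrow the laser line itself, with squeezed inputs or engineered gain [15].

In our scheme the laser is above threshold, its inputs are a coherent pump and vacuum, and its linewidth remains the STL. To our knowledge, the cancellation of phase diffusion from the frequency signal of such a laser, the resulting MMFS, and the proof of its optimality are new.

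## 2. Theoretical Model

We consider a single-mode laser with cavity decay rate $\kappa=1/\tau_{LC}$, mean photon number $\bar n$, and photon flux $N=\kappa\bar n$. The measurand shifts the cavity resonance by $\delta$, so that the Hamiltonian in the rotating frame is $\hbar\delta\,a^\dagger a$. The light emitted during a time $T$, the inverse of the measurement bandwidth, is available for measurement. Nothing is fed back to the laser. As in Ref. [6], the STL and the standard MMFS are

$$\gamma=\frac{\kappa^2}{2N},\qquad \Gamma_0=\sqrt{\gamma/T}. \tag{1}$$

For a signal $S$ with standard deviation $\Delta S$, the MMFS and the sensitivity enhancement factor (SEF) are

$$\Delta\omega=\frac{\Delta S}{|\partial\langle S\rangle/\partial\delta|},\qquad R=\frac{\Gamma_0}{\Delta\omega}. \tag{2}$$

Every signal obeys the quantum Cramér-Rao bound $\Delta\omega^2\ge1/F$, where $F$ is the quantum Fisher information (QFI) of the collected light [16].

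The gain is taken to be parametric: a pump photon is converted into a laser photon and an idler photon. The pump and the idler escape much faster than the laser light. There are thus three output beams, the laser ($k=1$), the idler ($k=2$) and the residual pump ($k=3$). For an incident pump flux $\Phi$, their emission (Lindblad) operators are

$$L_1|n\rangle=\sqrt{\kappa n}\,|n-1\rangle,\quad L_2|n\rangle=\sqrt\Phi\,\frac{2\sqrt{x_n}}{1+x_n}|n+1\rangle,\quad L_3|n\rangle=\sqrt\Phi\,\frac{1-x_n}{1+x_n}|n\rangle, \tag{3}$$

where $x_n=(n+1)/n_s$ and $n_s$ is the saturation photon number. The origin of this model is described in **Section (a)** in **Methods**. Beam $k$ is collected with efficiency $\eta_k$, with all losses modeled as beam splitters, and $\eta_1>0$.

The threshold flux is $\Phi_{th}=\kappa n_s/4$. We define

$$s=1-\sqrt{\Phi_{th}/\Phi},\qquad u=1-2s,\qquad v=2\sqrt{s(1-s)}, \tag{4}$$

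so that $u^2+v^2=1$, and we take $0<s<1/2$. Balancing gain and loss gives $\bar n=n_s s/(1-s)$ and $N=\Phi v^2$. A weaker nonlinearity and a stronger pump therefore reduce $s$ without changing $\bar n$, $N$ or $\kappa$.

The phase $\theta_k$ of each beam is recorded by homodyne detection. In the standard linearized theory, valid to leading order in $1/\bar n$, the intracavity phase $\varphi$ and the records obey (**Section (b)** in **Methods**)

$$\dot\varphi=\delta+\sum_k\beta_k\nu_k,\qquad(\beta_1,\beta_2,\beta_3)=\kappa\,(1,u,-v), \tag{5}$$

$$\theta_k=q_k\varphi-\nu_k+\sqrt{1/\eta_k-1}\;\nu_k',\qquad(q_1,q_2,q_3)=(1,-1,0). \tag{6}$$

The $\nu_k$ and $\nu_k'$ are independent vacuum noises, each white with two-sided spectral density $1/(4N)$. The phase diffuses at the rate $\sum_k\beta_k^2/(4N)=\gamma$. The linewidth is thus the STL for every $s$.

To see the principle, take $\eta_k=1$ and $s\to0$. Then $\dot\varphi=\delta+\kappa(\nu_1+\nu_2)$, while $\theta_1+\theta_2=-(\nu_1+\nu_2)$. The sum of the two phases reveals the noise that drives the diffusion, and does not contain $\delta$. If the idler is delayed by $\tau_I$, the low-frequency part of this sum becomes

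$$\theta_1(t)+\theta_2(t-\tau_I)\simeq\tau_I\delta+(\kappa\tau_I-1)(\nu_1+\nu_2). \tag{7}$$

For $\tau_I=\tau_{LC}$ the noise cancels and the shift remains. We call this arrangement an idler augmented unbalanced interferometer (IAUI).

## 3. Results

### a. Limit for any apparatus fed only by the laser beam

We first adopt the laser model of Refs. [4,6,7]: a coherent beam whose phase drifts at the rate $\delta$ and diffuses at the rate $\gamma$. Define $G(z)=1-(\tanh z)/z$, which lies between 0 and 1. As proved in Section A of the Supplement, every measurement on this beam, collected with efficiency $\eta$, satisfies

$$R^2\le G\!\left(T\sqrt{\eta N\gamma}\right)<1. \tag{8}$$

The proof involves no linearization. It covers any dispersive medium, any cavity, and any auxiliary laser locked to the beam. For $\eta N\gg\gamma$, phase-tracking homodyne detection attains the bound.

Equation (8) excludes the enhancements predicted in Refs. [6,7]. These rest on the assumption that the shift experiences the group delay $\tau_{SL}$, while the phase noise experiences only the vacuum delay $\tau_{VAC}$. With an independent pump, however, the slow arm is a causal linear filter. Let its transfer function relative to the other arm be $\mathcal T(\omega)=\int_0^\infty w(t')e^{i\omega t'}dt'$. The mean interference term is then exactly

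$$\int_0^\infty w(t')\left\langle e^{i[\varphi(t)-\varphi(t-t')]}\right\rangle dt'=\mathcal T(\delta+i\gamma/2). \tag{9}$$

At the transparency peak, $d\ln\mathcal T/d\omega=i\tau_{SL}$. The visibility therefore falls by $\gamma\tau_{SL}/2$ to first order in $\gamma$, rather than by $\gamma\tau_{VAC}/2$. Although each phase jump is abrupt, a long measurement responds to the slow Fourier components of the noise, and these are magnified as much as the shift is.

The data of Ref. [6] do not conflict with Eq. (8). In that experiment, the pump and the probe came from one laser, and the test shift was applied to the probe alone. The steep dispersion depends on the two-photon detuning, from which the phase noise of the laser cancels. A shift of the laser cavity would cancel from it too. The quantity measured was thus a probe-pump difference frequency, which is not limited by the STL.

For that quantity, an ideal beat measurement against the pump gives $\Delta\omega^2=6/(\eta NT^3)$ [17]. Using the values of Ref. [6] (0.65 µW at 795 nm, $\eta=0.5$, $1/T=628\ \mathrm{s^{-1}}$), this is $0.034\ \mathrm{s^{-1}}$, compared with the reported $553\ \mathrm{s^{-1}}$.

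### b. MMFS of the IAUI and its optimality

Let $\eta_\Sigma=\eta_1+\eta_2$, and define the residual diffusion rate and the response time

$$D=\gamma\left[1-\frac{2\eta_1\eta_2}{\eta_1+\eta_2}(1-s)^2-2\eta_3\,s(1-s)\right],\qquad\tau=\frac{1}{2\sqrt{\eta_\Sigma ND}}. \tag{10}$$

Our main result is that the smallest MMFS allowed by quantum mechanics for the laser of Eq. (3) is given by

$$\boxed{\ \Delta\omega_{MIN}^2=\frac{D}{T\,G(T/2\tau)}\ } \tag{11}$$

to leading order as $\bar n\to\infty$ at fixed $s$, $\eta_k$ and $\kappa T$. **Section (c)** in **Methods** constructs a signal that attains Eq. (11) within the linearized theory. Section B of the Supplement proves, from the full nonlinear model, that no measurement does better, including joint and adaptive ones.

If the idler and the pump are discarded, then $D=\gamma$ and we recover the limit in Eq. (8). For equal efficiencies $\eta_k=\eta$ and $T\gg\tau$, we get

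$$R=\frac{1}{\sqrt{1-\eta+\eta s^2}}. \tag{12}$$

This exceeds unity for every $\eta>0$. Without loss it equals $1/s$, which can be arbitrarily large.

In this regime the optimal signal is the unbalanced sum of Eq. (7), with $\tau_I=\tau_{LC}/[\eta(1-s)]$, plus a correction from the pump record. A slow-light cell in the idler path could supply the delay. Delaying the photocurrent is preferable, since it adds no loss.

### c. Size and cost of the enhancement

As an example, we use the flux and linewidth of the ring laser considered in Ref. [7], $N=3.2\times10^{16}\ \mathrm{s^{-1}}$ and $\gamma=0.032\ \mathrm{s^{-1}}$. These give $\kappa\simeq4.5\times10^7\ \mathrm{s^{-1}}$ and $\bar n\simeq7\times10^8$. We choose $s=0.01$, which is 2% above threshold. Then $\tau$ is at most about 1.1 µs, and Eq. (12) gives the following values for $T=1$ ms.

| $\eta$ | 0.5 | 0.9 | 0.99 | 0.999 | 1 |
|---|---|---|---|---|---|
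| $R$ | 1.41 | 3.16 | 9.95 | 30.2 | 100 |

Loss is therefore the practical limit. An SEF of 183 would require $1-\eta<3\times10^{-5}$, which we do not claim to be realistic. The appropriate benchmark is $R=1$, which no readout of the laser beam alone can exceed.

Some dependence on loss is unavoidable. A cavity sensor with mean photon number $\bar n$ and unmonitored decay rate $\kappa_{loss}$ obeys $F\le4\bar nT/\kappa_{loss}$ [18], a bound that passive and below-threshold sensors can approach [14]. For $\eta_2=\eta_3=1$, $s\to0$ and $T\gg\tau$, Eq. (11) reaches the fraction $(1+\eta_1)/2$ of this bound, with $\kappa_{loss}=(1-\eta_1)\kappa$. Reading the laser beam alone reaches only the fraction $(1-\eta_1)/2$.

A conventional laser with the same $\bar n$ could match the IAUI by using a cavity lifetime $R^2$ times longer. Its output would then be $R^2$ times weaker. For $\eta\simeq1$, its response time would be $R^2/(\sqrt2\kappa)$, compared with $R/(2\kappa)$ for the IAUI.

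The scheme has three costs. First, the emission from the gain medium must be collectable, so it does not apply to a diode or He-Ne laser. Second, the optical paths must be stable, since a phase error $\epsilon$ in Eq. (7) mimics a shift $\epsilon/\tau_I$. Third, it requires the pump flux $N/v^2$. Converting all of this flux into laser light would improve the standard MMFS by $1/v$, which is about 5 in the example. The advantage at equal pump flux is thus $Rv$. Without loss this equals $2\sqrt{(1-s)/s}$, which is still unbounded.

## 4. Methods

### a. Gain model

Let the pump and idler modes $p$ and $c$ have decay rates $\kappa_p$ and $\kappa_c$, and let the interaction be $i\hbar g(p\,a^\dagger c^\dagger-\mathrm{h.c.})$. With $n$ photons in the laser mode, a pump photon couples to the idler mode with strength $g_n=g\sqrt{n+1}$. When both modes are fast, their amplitudes $P$ and $C$ for unit incident amplitude satisfy

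$$0=-\tfrac12\kappa_pP-g_nC+\sqrt{\kappa_p},\qquad0=-\tfrac12\kappa_cC+g_nP. \tag{13}$$

With $x_n=4g_n^2/(\kappa_p\kappa_c)$, the conversion amplitude is $\sqrt{\kappa_c}\,C=2\sqrt{x_n}/(1+x_n)$. The reflection amplitude is $\sqrt{\kappa_p}\,P-1=(1-x_n)/(1+x_n)$. Multiplying by the incident amplitude $\sqrt\Phi$ gives Eq. (3), which we take as the definition of the model.

The emission rates are $\Lambda_k(n)=\langle n|L_k^\dagger L_k|n\rangle$. The stationary state is diagonal in $n$, and by detailed balance its probabilities obey

$$\frac{\pi_{n+1}}{\pi_n}=\frac{\Lambda_2(n)}{\kappa(n+1)}=\left[1+s\,\frac{n+1-\bar n}{\bar n}\right]^{-2}. \tag{14}$$

Let $\tilde n=n-\bar n$. Summing the logarithm of Eq. (14) shows that $\pi_n$ has a Gaussian peak of variance $\bar n/(2s)$. It has a Gaussian upper bound of width $O(\sqrt{\bar n})$ for $|\tilde n|\le\bar n$, and decays at least geometrically beyond. Hence $\langle\tilde n^2\rangle=O(\bar n)$ and $\langle\tilde n^4\rangle=O(\bar n^2)$. The relative intensity fluctuations vanish for large $\bar n$, as they should for a laser.

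### b. Phase equation and homodyne records

Since the vacuum is negligibly occupied, we can use a phase operator with $[\varphi,n]=i$. Then $L_k=e^{-iq_k\varphi}\ell_k(n)$, where the real functions $\ell_k(n)$ are the coefficients in Eq. (3). At the operating point, $x_n\simeq s/(1-s)$, and to leading order

$$\ell_1=\ell_2=\sqrt N,\qquad\ell_3=\sqrt N\,u/v,\qquad\ell_k'\equiv\frac{d\ell_k}{dn}=\frac{\beta_k}{2\sqrt N}. \tag{15}$$

For vacuum inputs $dB_k$, the quantum Langevin equation [19] reads

$$d\varphi=\delta\,dt+\sum_k\Big\{\tfrac12\big(L_k^\dagger[\varphi,L_k]+[L_k^\dagger,\varphi]L_k\big)dt+[L_k^\dagger,\varphi]\,dB_k+dB_k^\dagger\,[\varphi,L_k]\Big\}. \tag{16}$$

Because $[\varphi,L_k]=ie^{-iq_k\varphi}\ell_k'$, the two drift terms cancel. What remains is $d\varphi=\delta\,dt+\sum_k\ell_k'\,dY_k$, where $dY_k=-ie^{iq_k\varphi}dB_k+\mathrm{h.c.}$ are independent Wiener increments. Setting $\nu_k=\dot Y_k/(2\sqrt N)$ gives Eq. (5).

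The output fields are $dB_k^{out}=L_k\,dt+dB_k$. The local oscillator for beam $k$ is given the phase $q_k\vartheta(t)$, where $\vartheta$ is a running estimate of $\varphi$ [20]. The laser and idler local oscillators thus have phases that sum to that of the incident pump. As in the standard heterodyne technique, the reference laser is assumed to be ideal. The homodyne current is

$$-ie^{iq_k\vartheta}dB_k^{out}+\mathrm{h.c.}\simeq-2q_k\sqrt N\,(\varphi-\vartheta)\,dt+dY_k. \tag{17}$$

Dividing by $-2\sqrt N\,dt$ and adding the known quantity $q_k\vartheta$ gives $q_k\varphi-\nu_k$. Including the vacuum admitted by loss, and rescaling by $1/\sqrt{\eta_k}$, gives Eq. (6).

The neglected terms are of relative order $\tilde n/\bar n$ and $\varphi-\vartheta$. The first is $O(\bar n^{-1/2})$ by Eq. (14). For the second, we use the tracking loop $\dot\vartheta=\kappa(\theta_1-\vartheta)$. The error then relaxes at the rate $\kappa$ and is driven by noise of strength $O(\kappa^2/N)$. It is therefore also $O(\bar n^{-1/2})$ for shifts comparable to the MMFS.

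### c. Optimal signal and its MMFS

Define

$$A=\eta_1\beta_1-\eta_2\beta_2,\qquad B=\sum_k(1-\eta_k)\beta_k^2. \tag{18}$$

Using $\sum_k\beta_k^2=2\kappa^2$, $\beta_1+\beta_2=2\kappa(1-s)$ and $\beta_3^2=4\kappa^2s(1-s)$, we find

$$\frac{A^2}{\eta_\Sigma}+B=2\kappa^2-\frac{\eta_1\eta_2}{\eta_\Sigma}(\beta_1+\beta_2)^2-\eta_3\beta_3^2=4ND. \tag{19}$$

On $0\le t\le T$, we introduce the weight functions

$$H(t)=\frac1{4ND}\left[1-\frac{\cosh[(t-T/2)/\tau]}{\cosh(T/2\tau)}\right],\qquad m(t)=\frac{\dot H+AH}{\eta_\Sigma}. \tag{20}$$

Here $H(0)=H(T)=0$ and $\ddot H/\eta_\Sigma=4NDH-1$. With Eq. (19), this gives

$$1+\dot m-Am-BH=0. \tag{21}$$

Multiplying Eq. (21) by $H$ and integrating by parts, we get

$$\int_0^T(\eta_\Sigma m^2+BH^2)\,dt=\int_0^TH\,dt=\frac{T\,G(T/2\tau)}{4ND}\equiv I. \tag{22}$$

The signal is $S=\sum_k\int_0^Tf_k\theta_k\,dt$, with

$$f_1=\eta_1(\beta_1H-m),\qquad f_2=\eta_2(\beta_2H+m),\qquad f_3=\eta_3\beta_3H. \tag{23}$$

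Since $f_1-f_2=-\dot H$, the laser phase enters only through $-\int\dot H\varphi\,dt=\int H\dot\varphi\,dt$. Its unknown initial value drops out. Equations (5) and (6) then give

$$S=\delta\,I+\sum_k\int_0^T\Big[(\beta_kH-f_k)\,\nu_k+\sqrt{1/\eta_k-1}\;f_k\nu_k'\Big]dt. \tag{24}$$

For each beam,

$$(\beta_kH-f_k)^2+(1/\eta_k-1)f_k^2=\frac{(f_k-\eta_k\beta_kH)^2}{\eta_k}+(1-\eta_k)\beta_k^2H^2. \tag{25}$$

The sum over $k$ is $\eta_\Sigma m^2+BH^2$, so that $\Delta S^2=I/(4N)$ by Eq. (22). Since $\partial\langle S\rangle/\partial\delta=I$, we obtain $\Delta\omega^2=1/(4NI)$, which is Eq. (11).

For equal efficiencies, integration by parts puts the signal in the form

$$S=\int_0^TH\left[\frac{\theta_1+\theta_2}{\tau_I}+\frac{\dot\theta_1-\dot\theta_2}{2}-\eta\kappa v\,\theta_3\right]dt,\qquad\tau_I=\frac{1}{\eta\kappa(1-s)}. \tag{26}$$

At frequencies well below $1/\tau_I$, the first two terms equal $[\theta_1(t+\tau_I/2)+\theta_2(t-\tau_I/2)]/\tau_I$. This is the unbalanced interferometer of Eq. (7).

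---

[1] W. W. Chow et al., Rev. Mod. Phys. 57, 61 (1985).

[2] A. A. Geraci, C. Bradley, D. Gao, J. Weinstein, and A. Derevianko, Phys. Rev. Lett. 123, 031304 (2019).

[3] T. A. Dorschner, H. A. Haus, M. Holz, I. W. Smith, and H. Statz, IEEE J. Quantum Electron. 16, 1376 (1980).

[4] S. M. Shahriar et al., "The General Quantum Limit for and the Optimization of the Minimum Measurable Frequency Shift in a Laser," arXiv:2607.10518.

[5] Z. Shi, R. W. Boyd, D. J. Gauthier, and C. C. Dudley, Opt. Lett. 32, 915 (2007).

[6] R. Zhu, Z. Zhou, J. Li, J. Bonacum, D. D. Smith, and S. M. Shahriar, "Slow Light Augmented Unbalanced Interferometry for Extreme Enhancement in Sensitivity of Measuring Frequency Shift in a Laser," arXiv:2403.05491.

[7] R. Zhu et al., "Slow Light Augmented Fabry-Perot Cavity for Enhanced Sensitivity in Measuring Frequency Shift," arXiv:2506.15885.

[8] M. D. Reid and P. D. Drummond, Phys. Rev. A 40, 4493 (1989).

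[9] A. S. Villar, M. Martinelli, C. Fabre, and P. Nussenzveig, Phys. Rev. Lett. 97, 140504 (2006).

[10] A. S. Lane, M. D. Reid, and D. F. Walls, Phys. Rev. A 38, 788 (1988).

[11] X. Li et al., "Broadband sensitivity improvement via coherent quantum feedback with PT symmetry," arXiv:2012.00836.

[12] S. Gammelmark and K. Mølmer, Phys. Rev. Lett. 112, 170401 (2014); F. Albarelli, M. A. C. Rossi, D. Tamascelli, and M. G. Genoni, arXiv:1803.05891; D. Yang, S. F. Huelga, and M. B. Plenio, Phys. Rev. X 13, 031012 (2023).

[13] B. M. Escher, L. Davidovich, N. Zagury, and R. L. de Matos Filho, Phys. Rev. Lett. 109, 190404 (2012); M. Tsang, New J. Phys. 15, 073005 (2013).

[14] P. Blinova and K. Wang, arXiv:2609.15974.

[15] J. Gea-Banacloche, Phys. Rev. Lett. 59, 543 (1987); H. M. Wiseman, Phys. Rev. A 60, 4083 (1999); T. J. Baker et al., Nat. Phys. 17, 179 (2021); H. A. Loughlin and V. Sudhir, Nat. Commun. 14, 7083 (2023).

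[16] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. 72, 3439 (1994).

[17] D. C. Rife and R. R. Boorstyn, IEEE Trans. Inf. Theory 20, 591 (1974).

[18] R. Demkowicz-Dobrzański, J. Czajkowski, and P. Sekatski, Phys. Rev. X 7, 041009 (2017); the form used here is stated in Ref. [14].

[19] C. W. Gardiner and M. J. Collett, Phys. Rev. A 31, 3761 (1985).

[20] D. W. Berry and H. M. Wiseman, Phys. Rev. A 65, 043803 (2002).

# Supplement

Section A proves the limit for the laser beam alone, and Section B proves the optimality of the IAUI. Both use the fact that the QFI cannot increase when part of a system is discarded.

### Section A. Lower Bound on the MMFS for the Laser Beam Alone

Given its phase, the collected beam is a coherent state with amplitude

$$\alpha(t)=\sqrt{\eta N}\,e^{-i\varphi(t)},\qquad\varphi(t)=\varphi_0+\delta\,t+\sqrt\gamma\,W(t), \tag{S1}$$

where $W$ is a standard Wiener process and $\varphi_0$ is uniform on the circle. For any smooth function $r(t)$, write $\varphi=\chi+\delta\,r$. The path $\chi$ has a uniform initial value, diffuses at the rate $\gamma$, and has the drift $\delta\,(1-\dot r)$.

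Suppose that the observer is given $\chi$ as well as the light. The QFI of this classical-quantum state is the Fisher information of $\chi$ plus the mean QFI of the light given $\chi$. The former is $\int(1-\dot r)^2dt/\gamma$, the usual value for a drift in white noise. The latter is that of a coherent state, $4\int|\partial\alpha/\partial\delta|^2dt$. Discarding $\chi$, we get

$$F\le\frac1\gamma\int_0^T\left[(1-\dot r)^2+\frac{r^2}{\tau_*^2}\right]dt,\qquad\tau_*=\frac1{2\sqrt{\eta N\gamma}}. \tag{S2}$$

The choice $r=0$ already gives $R\le1$. We now choose

$$r(t)=\tau_*\frac{\sinh[(t-T/2)/\tau_*]}{\cosh(T/2\tau_*)}, \tag{S3}$$

for which $\ddot r=r/\tau_*^2$ and $\dot r(0)=\dot r(T)=1$. Integration by parts gives $\int\dot r(1-\dot r)\,dt=\int r^2dt/\tau_*^2$. The integral in Eq. (S2) therefore reduces to $\int(1-\dot r)\,dt=T\,G(T/2\tau_*)$. This proves Eq. (8).

For $\eta N\gg\gamma$, phase-tracking homodyne detection yields $\theta=\varphi+\nu/\sqrt\eta$, with $\nu$ independent of $W$. Take $S=-\int\dot H\theta\,dt$, where $H$ is given by Eq. (20) with $D=\gamma$ and $\eta_\Sigma=\eta$. Its slope is $I$ and its variance is $\int[\gamma H^2+\dot H^2/(4\eta N)]\,dt=I/(4N)$. This attains the bound.

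### Section B. Lower Bound on the MMFS for All Three Beams

We split each beam into a collected channel, with operator $\sqrt{\eta_k}L_k$, and a lost channel, with operator $\sqrt{1-\eta_k}L_k$. We purify the initial stationary state with a register that holds $n(0)$. A history $\xi$ consists of $n(0)$ and the times and channels of all emissions in $[0,T]$. It determines $n(t)$.

Each $L_k$ maps number states to number states, and the evolution between emissions is diagonal in $n$. The joint state of the register, the cavity and the six channels is therefore

$$|\Psi_\delta\rangle=\sum_\xi c(\xi)\exp\left(-i\delta\int_0^Tn\,dt\right)|\xi\rangle, \tag{S4}$$

where the sum includes integration over emission times. The amplitudes $c(\xi)$ do not depend on $\delta$. Their squared moduli give the law of a classical jump process with rates $\eta_k\Lambda_k(n)$ and $(1-\eta_k)\Lambda_k(n)$. We denote the corresponding counts by $J_k^{col}$ and $J_k^{lost}$.

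Let $Z$ be any real function of $n(0)$, $n(T)$ and the lost emissions. The unitary $e^{i\delta Z}$ acts only on systems that are not collected, so it leaves the state of the collected light unchanged [13]. The QFI of the pure state $e^{i\delta Z}|\Psi_\delta\rangle$ is four times the variance of its generator. Hence, exactly,

$$F\le4\,\mathrm{Var}\,K,\qquad K=\int_0^Tn\,dt-Z. \tag{S5}$$

Using the functions of Eq. (20) and the constants $\ell_k$ of Eq. (15), which are nonzero for $s<1/2$, we choose

$$Z=-\big[m\,n\big]_0^T+\int_0^Tm\,(dJ_2^{lost}-dJ_1^{lost})+\sum_k\frac{\sqrt N\beta_k}{\ell_k}\int_0^TH\,dJ_k^{lost}. \tag{S6}$$

Every idler emission raises $n$ by one and every laser emission lowers it by one. Substituting this into $[mn]_0^T=\int\dot m\,n\,dt+\int m\,dn$ gives

$$K=\int_0^T(1+\dot m)\,n\,dt+\int_0^Tm\,(dJ_2^{col}-dJ_1^{col})-\sum_k\frac{\sqrt N\beta_k}{\ell_k}\int_0^TH\,dJ_k^{lost}. \tag{S7}$$

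Each count increment is the sum of its rate times $dt$ and a martingale increment, which is its shot noise. The function $4x/(1+x)^2$ has a bounded second derivative for $x\ge0$. Taylor's theorem therefore gives, for all $n\ge0$,

$$\Lambda_k(n)=\ell_k^2+\frac{\ell_k\beta_k}{\sqrt N}\,\tilde n+\varepsilon_k(n),\qquad|\varepsilon_k(n)|\le C_s\,\kappa\left(1+\frac{\tilde n^2}{\bar n}\right), \tag{S8}$$

where $C_s$ depends only on $s$. Apart from a constant, $K$ then consists of three parts.

The first part is linear in $\tilde n$. It equals $\int(1+\dot m-Am-BH)\,\tilde n\,dt$, and vanishes by Eq. (21).

The second part is the shot noise. The six martingales are uncorrelated, since no two channels jump simultaneously. The variance of each grows at the mean rate of its channel, and $\langle\Lambda_k\rangle=\ell_k^2[1+O(\bar n^{-1/2})]$. By Eq. (22), the variance of this part is

$$N\int_0^T(\eta_\Sigma m^2+BH^2)\,dt\,\big[1+O(\bar n^{-1/2})\big]=NI\,\big[1+O(\bar n^{-1/2})\big]. \tag{S9}$$

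At fixed $s$, $\eta_k$ and $\kappa T$, this is of order $\bar n/\kappa^2$.

The third part contains the remainders $\varepsilon_k$. Since $\langle\tilde n^4\rangle=O(\bar n^2)$, their root-mean-square values are $O(\kappa)$. Their weights, $m$ and $\kappa H$, are $O(1/\kappa)$. This part thus has a root-mean-square value $O(1/\kappa)$, smaller than that of the second by a factor $O(\bar n^{-1/2})$.

Combining the three parts, we find that every measurement on the collected light satisfies

$$\Delta\omega^2\ge\frac1F\ge\frac{1-O(\bar n^{-1/2})}{4NI}=\frac{D}{T\,G(T/2\tau)}\,\big[1-O(\bar n^{-1/2})\big]. \tag{S10}$$

This matches the MMFS of the signal in Eq. (23), and establishes Eq. (11).
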